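\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{palatino,amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}

\begin{document}

\title{Persuasion in Option Markets:\\ The Exact Price Range of the American Put}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all prices of an American put that are consistent with given European option prices, for any number of exercise dates. An explicit solution was previously available for the upper bound with two dates. We treat a pricing model as a signal that sorts paths into exercised and surviving ones, so that both bounds become martingale transport problems with free marginals. In both, the lowest prices exercise first. At the upper bound the exercised paths move as little as the data allow, and at the lower bound the survivors do. Each bound is obtained by maximizing an iterated convex envelope of call prices over one number per date. We also find the cheapest superhedge, extend both bounds to continuous exercise, and show that with three dates the price-maximizing model must depend on the strikes.
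\end{abstract}

\section{Introduction}\label{sec:intro}

European option prices reveal the risk-neutral distribution of an asset at each maturity \citep{BL78}. They do not reveal how these distributions are linked over time, or when traders learn which paths will be volatile. The holder of an American option cares about both, since she can stop when she learns that little option value is left. Two models can therefore agree on every European price and disagree on the American put. How large the disagreement can be matters to a dealer who hedges American puts with European ones, and to anyone who infers one set of prices from the other.

This paper computes the whole range of consistent prices. The question of the highest price goes back to \citet{N07}. \citet{HN19a,HN19b} answered it explicitly for two exercise dates. To our knowledge, no such answer was known for three or more dates, and the lowest price had not been determined even for two.

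Our approach has a parallel in the study of lemons markets by \citet{DH25}. There a designer's signal determines which sellers trade, and the decision to trade is itself informative. They remove this feedback by letting the signal separate the sellers who trade from those who do not. What remains is a martingale transport problem with a free marginal, which they solve with a cutoff and explicit multipliers. A pricing model is also a signal, and exercise is also a participation decision. We keep track only of the distribution of prices among the paths that have not been exercised, and treat it as the free marginal.

We show that, for any convex payoffs, each bound is the value of a deterministic problem about this distribution (Proposition~\ref{prop:plans}). For the upper bound, the exercised paths are dispersed as little as possible, which leaves the most volatility to the survivors. The lower bound is harder, because a model must keep the price low against every exercise rule at once. We use a minimax argument to fix a randomized rule first. Such a rule is a mixture of \emph{nested} stopping times, and a single model can minimize the dispersion of all their survivors simultaneously.

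For the put, both problems are solved by cutoffs. This gives formulas for the two endpoints of the price range in terms of call prices alone (Proposition~\ref{prop:put}). The multipliers of the upper problem form the cheapest superhedge, which needs no trading in the asset before exercise (Proposition~\ref{prop:hedge}). With two dates, one model attains the upper bound for all strikes. With three dates this fails (Proposition~\ref{prop:three}), so the problem cannot be solved by a coupling built from the marginals alone.

We then allow exercise at any time in an interval (Proposition~\ref{prop:continuous}), and give the upper bound in closed form in two regimes (Corollary~\ref{cor:otm} and Proposition~\ref{prop:ode}).

\paragraph{Related literature.}
The closest papers are \citet{HN19a,HN19b}, whose two-date model is the left-curtain coupling of \citet{BJ16}. \citet{HN25} study two dates with general convex payoffs. They reduce the seller's hedge to one convex function and solve the problem under further restrictions on the data. Proposition~\ref{prop:hedge} has the many-date form of their hedge. \citet{CH16} characterize consistent American prices when European options trade at a single maturity.

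\smallskip\noindent
For many dates, the known results are duality theorems. \citet{N07} and \citet{HN17} express the upper bound as a linear program on a finite grid. Their models already have one regime before exercise and one after, so this description of a model is not new in finance. \citet{BHZ15} and \citet{ADOT19} prove general pricing--hedging dualities, and \citet{BZ19} use fractional exercise to interchange the choice of a model and of an exercise rule. We use that interchange too. Our contribution is to solve the resulting problems.

Finally, we rely on the shadow measure of \citet{BJ16} and on its formula in \citet{BHN22}. Sending a nested family of measures to their shadows is the idea behind the couplings of \citet{BJ21}, and shadows through several marginals appear in \citet{NST20}. In those papers the family is fixed in advance. Here it is rebuilt at each date from the exercise rule. On the persuasion side, problems with a free marginal are studied by \citet{KCW25}. Our formulation resembles that of \citet{DH25}, from whom we take, in Section~\ref{sec:closed}, the method of pairing a primal and a dual differential equation. We use none of their propositions, and the binding constraint here is the European data instead of their restriction on supports.

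Section~\ref{sec:model} sets up the model and Section~\ref{sec:design} reduces it to a transport problem. Section~\ref{sec:results} solves the put, Section~\ref{sec:ext} treats continuous exercise, and Section~\ref{sec:conclusion} concludes. Proofs are in the Appendix.

\section{Model}\label{sec:model}

\paragraph{Preliminaries.}
Measures are finite, nonnegative Borel measures on $\R$ with a finite first moment. We write $|\alpha|$ for total mass, and
\[
C_\alpha(k)=\int(x-k)^+\,d\alpha(x),\qquad P_\alpha(k)=\int(k-x)^+\,d\alpha(x).
\]
The relation $\alpha\le\beta$ is setwise. The relation $\alpha\preceq\beta$ is the convex order: the two measures have the same mass and first moment, and $C_\alpha\le C_\beta$. The largest convex minorant of a function $f$ is $f^c$. We use four published facts.
\begin{itemize}
\item[(F1)] $\alpha\preceq\beta$ if and only if $\beta$ is the image of $\alpha$ under a \emph{martingale kernel}, that is, a probability kernel whose mean at $x$ is $x$ \citep{S65}.
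\item[(F2)] If some $\eta$ satisfies $\alpha\preceq\eta\le\nu$, then there is a $\preceq$-least such $\eta$. It is the \emph{shadow} $S^\nu(\alpha)$ \citep[Lemma 4.6]{BJ16}.
\item[(F3)] If $\alpha+\alpha'$ has a shadow in $\nu$, then $S^\nu(\alpha+\alpha')=S^\nu(\alpha)+S^{\nu-S^\nu(\alpha)}(\alpha')$, and both shadows on the right exist \citep[Theorem 4.8]{BJ16}.
\item[(F4)] $C_{S^\nu(\alpha)}=C_\nu-(C_\nu-C_\alpha)^c$ \citep{BHN22}.\footnote{The formula is stated there for puts. The two versions are equivalent because $P_\alpha-C_\alpha$ is affine.}
\end{itemize}

\subsection{General Framework}

There are exercise dates $t=1,\dots,N$. Interest rates are deterministic, the asset pays no dividends, and all amounts are discounted to time zero. European options of all strikes trade at each date, and so determine the law $\mu_t$ of the discounted price $X_t$.

\begin{assumption}[Consistent European prices]\label{ass:order}
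The probability measures $\mu_t$ satisfy $\mu_1\preceq\dots\preceq\mu_N$.
\end{assumption}

This is necessary for any model to fit the data, and it is our only assumption until Section~\ref{sec:ext}. Atoms are allowed. We write $\bar x$ for the common mean, and $C_t$, $P_t$, $S_t$ for $C_{\mu_t}$, $P_{\mu_t}$, $S^{\mu_t}$.

A \emph{model} $M$ is a filtered probability space with a martingale $X$ such that $X_t\sim\mu_t$ for all $t$. The filtration may contain more than past prices. An American claim pays $h_t(X_t)$ if exercised at date $t$, where each $h_t$ is convex and Lipschitz. Its price is
\[
A(M)=\sup_\tau\ \E\big[h_\tau(X_\tau)\one_{\{\tau\le N\}}\big],
\]
where $\tau$ ranges over stopping times with values in $\{1,\dots,N,\infty\}$. We want to find
\[
\ul A=\inf_M A(M)\qquad\text{and}\qquad \ol A=\sup_M A(M).
\]

The \emph{American put} has $h_t(x)=K_t-x$, where $K_t$ is the discounted strike. Taking the positive part would not change $A(M)$, because the holder may decline to exercise. A constant strike $K$ and interest rate $r$ give $K_t=Ke^{-rt}$, but we allow any sequence.

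\section{Information design problem}\label{sec:design}

A small example shows what a model can control. Let $\mu_1=\frac12\delta_2+\frac12\delta_4$ and $\mu_2=\frac25\delta_1+\frac15\delta_3+\frac25\delta_5$, with $(K_1,K_2)=(4,3)$. The two European puts cost $1$ and $0.8$. Here are two martingale couplings, in units of $1/40$:
\[
\begin{array}{c|ccc}
 & X_2=1 & X_2=3 & X_2=5\\ \hline
X_1=2 & 11 & 8 & 1\\
X_1=4 & 5 & 0 & 15
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
 & X_2=1 & X_2=3 & X_2=5\\ \hline
X_1=2 & 15 & 0 & 5\\
X_1=4 & 1 & 8 & 11
\end{array}
\]
In both, the holder exercises at $X_1=2$ and waits at $X_1=4$. The couplings differ in who receives the quiet outcome $X_2=3$. The first gives it to the exercised paths, and the put is worth $1.25$. The second gives it to the survivors, and the put is worth $1.05$.

The same two choices are available in general. Suppose that the survivors at date $t$ have price distribution $\alpha\le\mu_t$. Define
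\begin{equation}\label{eq:Phi}
\ul\Phi_t(\alpha)=S_{t+1}(\alpha),\qquad
\ol\Phi_t(\alpha)=\mu_{t+1}-S_{t+1}(\mu_t-\alpha).
\end{equation}
The first map moves the survivors as little as possible. The second moves everyone else as little as possible, and gives the survivors what is left. In every model, the survivors' distribution at date $t+1$ lies between the two in convex order (Lemma~\ref{lem:basic}).

\begin{definition}[Upper and lower plans]
An \textbf{upper plan} is a sequence of measures $(\beta_t,e_t,\alpha_t)_{t\le N}$ with
\[
\beta_1=\mu_1,\qquad \beta_t=e_t+\alpha_t,\qquad \beta_{t+1}=\ol\Phi_t(\alpha_t).
\]
A \textbf{lower plan} is defined in the same way, with $\ul\Phi_t$ in place of $\ol\Phi_t$. The \textbf{value} of a plan is $\sum_t\int h_t\,de_t$.
\end{definition}

Thus $\beta_t$ describes the paths that reach date $t$ unexercised, $e_t$ those exercised at $t$, and $\alpha_t$ those that continue. A plan involves no filtration and no joint law.

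\begin{proposition}[Prices as values of plans]\label{prop:plans}
For any convex Lipschitz payoffs, $\ol A$ is the maximum value of an upper plan, and $\ul A$ is the supremum of the values of lower plans. The set of prices $A(M)$ is the closed interval $[\ul A,\ol A]$.
\end{proposition}

The proof is in Appendix~\ref{app:plans}. Note that the \emph{lowest} price is a \emph{supremum} over plans. The map $\ul\Phi_t$ already contains the least favorable model, so only the holder's choice remains.

The seller's side of the market supplies the dual of the upper problem for the put. Call $\psi=(\psi_1,\dots,\psi_N)$ a \emph{hedge} if each $\psi_t$ is convex and $1$-Lipschitz, and
\begin{equation}\label{eq:hedge}
\psi_1\ge\dots\ge\psi_N\ge\psi_{N+1}:=0,\qquad \psi_t(x)\ge K_t-x.
\end{equation}
The seller buys the European claim $\psi_t-\psi_{t+1}$ maturing at each date $t$, at total cost
\[
H(\psi)=\sum_t\int(\psi_t-\psi_{t+1})\,d\mu_t .
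\]
If the put is exercised at $\tau$, she holds $-\psi_t'(X_{t-1})$ units of the asset from $t-1$ to $t$, for each $t>\tau$, where $\psi_t'$ is the right derivative. The claims maturing before $\tau$ pay nonnegative amounts. The remaining claims and the trades pay
\[
\psi_\tau(X_\tau)+\sum_{t>\tau}\big[\psi_t(X_t)-\psi_t(X_{t-1})-\psi_t'(X_{t-1})(X_t-X_{t-1})\big]\ \ge\ (K_\tau-X_\tau)^+ .
\]
She is therefore covered on every path, and taking expectations gives
\begin{equation}\label{eq:weak}
A(M)\le H(\psi)\quad\text{for every model and every hedge.}
\end{equation}

\section{Results}\label{sec:results}

From now on the claim is the American put.

\subsection{The price range}

Let $\mathcal M$ be the set of vectors $m$ with $0=m_0\le m_1\le\dots\le m_N\le1$. We read $m_t$ as the probability of exercise by date $t$. For $u\in[0,1]$ define
\[
T_uf(k)=\inf_{k'\ge k}\big\{f(k')+(1-u)(k'-k)\big\}.
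\]
Applied to a call function, $T_u$ keeps the highest prices, up to mass $1-u$, and discards the rest. Given $m\in\mathcal M$, set $\ol a_1=\ul a_1=T_{m_1}C_1$ and
\begin{align}
\ol a_t&=T_{m_t}\big[(\ol a_{t-1}+C_t-C_{t-1})^c\big],\label{eq:up}\\
\ul a_t&=T_{m_t}\big[C_t-(C_t-\ul a_{t-1})^c\big].\label{eq:low}
\end{align}
Finally, let
\[
\ol V(m)=\sum_{t}K_t(m_t-m_{t-1})-\bar x+\inf_k\big\{\ol a_N(k)+(1-m_N)k\big\},
\]
and define $\ul V(m)$ in the same way from $\ul a_N$.

\begin{proposition}\label{prop:put}
The prices of the American put that are consistent with $\mu_1,\dots,\mu_N$ form the interval with endpoints
\[
\ul A=\sup_{m\in\mathcal M}\ul V(m)\qquad\text{and}\qquad \ol A=\max_{m\in\mathcal M}\ol V(m).
\]
The upper endpoint is attained by a model in which, at each date, the lowest-priced survivors are exercised and all exercised paths then move to their shadow.
\end{proposition}

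\begin{proposition}\label{prop:hedge}
The function $\ol V$ is concave, and $\ol A=\min_\psi H(\psi)$, where the minimum is over hedges. Hedges made of cash and finitely many European puts come arbitrarily close to this minimum.
\end{proposition}

Both propositions are proved in Appendix~\ref{app:put}. We now explain the shape of the solution.

\paragraph{Who exercises and who waits.}
Fix the exercise probabilities, so that the expected strike received is fixed. The holder then wants to hand over shares that are worth as little as possible. Equivalently, she wants the paths that are never exercised to have a high mean. Exercising the lowest prices maximizes the survivors' call function at every strike. Both maps in \eqref{eq:Phi} preserve this ranking, so the greedy choice is also best for all later dates. Only the timing $m$ remains to be chosen.

\paragraph{Why the lower bound is attained.}
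A model tailored to one exercise rule may invite the holder to use another. What rules this out is the structure of randomized rules. Such a rule assigns to each path a probability of still being alive, and the level sets of this probability are nested. By (F3), nested groups do not compete for room: the innermost group takes its shadow, the next takes its shadow in what is left, and every union receives its own shadow. Randomization therefore cannot guarantee more than the best lower plan, and the minimax theorem turns this into a single model.

\subsection{Dependence on the strikes}

With two dates, the model of \citet{HN19b} attains $\ol A$ for all $K_1>K_2$. One might expect a multiperiod left-curtain coupling, such as that of \citet{NST20}, to do the same in general.

\begin{proposition}\label{prop:three}
There are marginals $\mu_1\preceq\mu_2\preceq\mu_3$ and two nonincreasing strike sequences such that no model attains $\ol A$ for both.
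\end{proposition}

The reason is that the paths with a low price at date 1 need not be those with a low price at date 2. The two groups can compete for the same quiet outcomes at date 3, and the strikes decide which group should receive them.

\section{Continuous Exercise and Closed Forms}\label{sec:ext}

Now let exercise be possible at any $t\in[0,T]$. Assume that $\mu_t$ is increasing in convex order and weakly right-continuous in $t$, and that $K_t$ is continuous. A model is a c\`adl\`ag martingale with these marginals, on a filtration satisfying the usual conditions. Take nested finite grids $D_n\subset[0,T]$ that contain $0$ and $T$ and have mesh tending to zero. Let $\ul A_n$ and $\ol A_n$ be the bounds of Proposition~\ref{prop:put} on $D_n$.

\begin{proposition}\label{prop:continuous}
The sequences $\ul A_n$ and $\ol A_n$ converge. The set of prices in continuous time is the closed interval between their limits.
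\end{proposition}

\subsection{Two explicit regimes}\label{sec:closed}

The simplest case arises when exercised paths never need to move.

\begin{corollary}\label{cor:otm}
In the setting of Section~\ref{sec:model}, suppose that $K_1\ge\dots\ge K_N$ and that $\mu_{t-1}\le\mu_t$ on $(-\infty,K_1]$ for all $t\ge2$. Then
\[
\ol A=P_1(K_1)+\sum_{t\ge2}\big[P_t(K_t)-P_{t-1}(K_t)\big].
\]
\end{corollary}

For example, take Black--Scholes marginals with initial price $x_0$ and volatility $\sigma$, and let $K_t=Ke^{-rt}$ with $r\ge0$. The density at $k>0$ increases in $t$ exactly when $k$ lies outside the interval with endpoints
\[
k_\pm(t)=x_0\exp\Big(\pm\sqrt{\sigma^2t+\sigma^4t^2/4}\Big).
\]
Write $F_t$ for the distribution function of $\mu_t$. If $K\le k_-(T)$, then Corollary~\ref{cor:otm}, summation by parts and Proposition~\ref{prop:continuous} give
\[
\ol A=P_T(K_T)+\int_0^T rK_tF_t(K_t)\,dt .
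\]

Closer to the money, the exercised paths are forced to spread. They can then fill all prices below a boundary $g_t$. As in \citet{DH25}, the martingale condition gives a differential equation for the boundary, and complementary slackness gives a second one for the multipliers. Assume that $P_t(k)$ is continuously differentiable in $(t,k)$, that $\vartheta_t(k)=\partial_tP_t(k)$ is bounded, and that $K$ is continuously differentiable and nonincreasing.

\begin{proposition}\label{prop:ode}
Suppose that $f<g$, $w$ and $m_t=F_t(g_t)$ are continuously differentiable on $[0,T]$ and satisfy
\begin{gather}
m_t'=\frac{\vartheta_t(g_t)-\vartheta_t(f_t)}{g_t-f_t}=\max_{k<g_t}\frac{\vartheta_t(g_t)-\vartheta_t(k)}{g_t-k},\label{eq:ode1}\\
(g_t-f_t)\,w_t'=w_tf_t'-K_t',\qquad w_0=0,\qquad w_Tf_T+(1-w_T)g_T=K_T .\label{eq:ode2}
\end{gather}
If $w$ is nondecreasing and $w_T\le1$, then
\[
\ol A=K_0m_0+\int_0^TK_tm_t'\,dt-\int_{x\le g_T}x\,d\mu_T(x).
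\]
\end{proposition}

The hypotheses hold for Black--Scholes marginals on a sufficiently short exercise window starting at $t_0>0$, when $r>0$ and $k_-(t_0)<K_{t_0}<k_+(t_0)$. Appendix~\ref{app:ext} verifies this and proves the results of this section.

\section{Conclusion}\label{sec:conclusion}

European prices confine the American put to an interval, and we have found both of its endpoints for any set of exercise dates considered above. Once a model is viewed as a device for sorting paths by the exercise decision, the endpoints come from opposite allocations of the same scarce resource, the outcomes that involve little movement.

Our solution has limits. In general each endpoint still requires a maximization over $N$ numbers, and we have proved concavity only for the upper one. The model attaining the lower endpoint is obtained by compactness and is not explicit. We have also left price jumps unrestricted. \citet{BZ26} solve a transport problem with a one-sided bound on jumps for a pair of uniform laws, and it is natural to ask how such a bound would narrow the interval.

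\appendix

\section{Preliminary Results}\label{app:prelim}

We use the following case of the minimax theorem of \citet{F53}. Let $\mathcal Q$ be compact and convex, and let $\mathcal R$ be convex. If $\Pi:\mathcal Q\times\mathcal R\to\R$ is affine in each variable and continuous in the first, then $\min_{\mathcal Q}\sup_{\mathcal R}\Pi=\sup_{\mathcal R}\min_{\mathcal Q}\Pi$.

\begin{lemma}\label{lem:basic}
Let $t<N$, and let $\Phi$ denote either $\ul\Phi_t$ or $\ol\Phi_t$.
\begin{enumerate}
\item[(i)] If $e+\alpha\preceq\beta'$, then $\beta'=e'+\alpha'$ for some $e'\succeq e$ and $\alpha'\succeq\alpha$.
\item[(ii)] For $\alpha\le\mu_t$, the measure $\Phi(\alpha)$ is well defined and $\alpha\preceq\Phi(\alpha)\le\mu_{t+1}$. Moreover,
\begin{equation}\label{eq:calls}
C_{\ul\Phi_t(\alpha)}=C_{t+1}-(C_{t+1}-C_\alpha)^c,\qquad
C_{\ol\Phi_t(\alpha)}=(C_\alpha+C_{t+1}-C_t)^c .
\end{equation}
\item[(iii)] For $\alpha,\alpha'\le\mu_t$, if $C_\alpha\le C_{\alpha'}$ then $C_{\Phi(\alpha)}\le C_{\Phi(\alpha')}$. If $\alpha\preceq\alpha'$ then $\Phi(\alpha)\preceq\Phi(\alpha')$.
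\item[(iv)] In any model, let $s$ be $\mathcal F_t$-measurable with values in $[0,1]$. Put $\alpha=\E[s\one_{\{X_t\in\cdot\}}]$ and $\beta=\E[s\one_{\{X_{t+1}\in\cdot\}}]$. Then $\ul\Phi_t(\alpha)\preceq\beta\preceq\ol\Phi_t(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply the kernel from (F1) to $e$ and $\alpha$ separately.

For (ii), part (i) shows that every submeasure of $\mu_t$ has a shadow in $\mu_{t+1}$. Also $S_{t+1}(\mu_t)=\mu_{t+1}$, since the masses agree. By (F3), $\ol\Phi_t(\alpha)$ is then the shadow of $\alpha$ in $\mu_{t+1}-S_{t+1}(\mu_t-\alpha)$, so it dominates $\alpha$ in convex order. The formulas \eqref{eq:calls} follow from (F4).

For (iii), both expressions in \eqref{eq:calls} are nondecreasing in $C_\alpha$, and $\Phi$ preserves mass and first moment.

For (iv), Jensen's inequality gives $\alpha\preceq\beta\le\mu_{t+1}$, so $S_{t+1}(\alpha)\preceq\beta$ by (F2). The same argument with the weight $1-s$ gives $S_{t+1}(\mu_t-\alpha)\preceq\mu_{t+1}-\beta$, which is the second inequality.
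\end{proof}

A \emph{randomized rule} is an adapted sequence $1=s_0\ge s_1\ge\dots\ge s_N\ge0$ of survival probabilities. Its payoff is
\[
\Pi=\E\sum_t(s_{t-1}-s_t)h_t(X_t).
\]
This is the average, over $u\in(0,1)$, of the payoffs of the stopping times $\min\{t:s_t\le u\}$. Hence it is at most $A(M)$.

\section{Proofs of Section~\ref{sec:design}}\label{app:plans}

\paragraph{Outline of the proof.}
Let $\ol v$ and $\ul v$ be the suprema of the values of upper and lower plans. Steps 1 and 2 show that $\ol A=\ol v$. Step 3 shows that $\ul A\ge\ul v$, and Steps 4 and 5 give the reverse inequality. For a given model and rule $s$, we write
\[
\tilde\beta_t=\E[s_{t-1}\one_{\{X_t\in\cdot\}}],\qquad
\tilde\alpha_t=\E[s_t\one_{\{X_t\in\cdot\}}],\qquad
\tilde e_t=\tilde\beta_t-\tilde\alpha_t .
\]
The payoff of the rule is then $\sum_t\int h_t\,d\tilde e_t$.

\subsection{Proof of Proposition~\ref{prop:plans}}

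\paragraph{Step 1. Every model and stopping time is dominated by an upper plan.}
Take $s_t=\one_{\{\tau>t\}}$. We build an upper plan with $\tilde\beta_t\preceq\beta_t$, starting from $\tilde\beta_1=\beta_1=\mu_1$. Given this relation at date $t$, Lemma~\ref{lem:basic}(i) splits $\beta_t$ into $e_t\succeq\tilde e_t$ and $\alpha_t\succeq\tilde\alpha_t$. Parts (iv) and (iii) give
\[
\tilde\beta_{t+1}\preceq\ol\Phi_t(\tilde\alpha_t)\preceq\ol\Phi_t(\alpha_t)=\beta_{t+1}.
\]
Since $h_t$ is convex, the value of the plan is at least the payoff of $\tau$. Thus $\ol A\le\ol v$.

\paragraph{Step 2. Every upper plan is realized by a model.}
Draw $X_1$ from $\mu_1$. At date $t$, if the option is still alive, exercise it with probability $(de_t/d\beta_t)(X_t)$, using an independent coin. Then draw $X_{t+1}$ as follows.
\begin{itemize}
\item On $\{\tau>t\}$, use a martingale kernel that takes $\alpha_t$ to $\beta_{t+1}$.
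\item On $\{\tau\le t\}$, use one that takes $\mu_t-\alpha_t$ to its shadow $\mu_{t+1}-\beta_{t+1}$.
\end{itemize}
These kernels exist by Lemma~\ref{lem:basic}(ii) and (F1). In the filtration generated by prices and coins, $X$ is a martingale with the required marginals, and $X_t$ has distribution $e_t$ on $\{\tau=t\}$. Thus $\ol A\ge\ol v$.

For attainment, consider the laws of $(X_1,\dots,X_N,\tau)$ that have the given marginals and satisfy
\[
\E\big[G(X_1,\dots,X_t,\tau\wedge(t+1))\,(X_{t+1}-X_t)\big]=0
\]
for all $t<N$ and all bounded continuous $G$. These are exactly the laws arising from a model and a stopping time. Fixed marginals give tightness and uniform integrability. Hence this set is weakly compact and the payoff is continuous on it. So $\ol A$ is attained, and by Step 1 so is $\ol v$.

\paragraph{Step 3. Every lower plan can be matched in every model.}
Fix a lower plan and a model. We build a rule with $\beta_t\preceq\tilde\beta_t$, which holds at $t=1$. Given this relation at date $t$, split $\tilde\beta_t$ into measures $e'\succeq e_t$ and $\alpha'\succeq\alpha_t$, and set
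\[
s_t=s_{t-1}\,\frac{d\alpha'}{d\tilde\beta_t}(X_t).
\]
Then $\tilde e_t=e'$ and $\tilde\alpha_t=\alpha'$. Lemma~\ref{lem:basic} gives
\[
\beta_{t+1}=\ul\Phi_t(\alpha_t)\preceq\ul\Phi_t(\tilde\alpha_t)\preceq\tilde\beta_{t+1}.
\]
The payoff of the rule is at least the value of the plan. Thus $A(M)\ge\ul v$.

\paragraph{Step 4. The rule can be chosen first.}
Let $\mathcal Q$ be the set of martingale laws on $\R^N$ with the given marginals. It is nonempty, convex and weakly compact. Regard each $Q\in\mathcal Q$ as a model with its natural filtration. Shrinking a filtration cannot raise the price, so $\ul A=\inf_QA(Q)$.

Let $\mathcal R$ be the convex set of rules in which each $s_t$ is a continuous function of $(X_1,\dots,X_t)$. We claim that $A(Q)=\sup_{s\in\mathcal R}\Pi(Q,s)$. Given $\tau$, approximate each $\one_{\{\tau>t\}}$, $Q$-almost surely, by continuous functions of $(X_1,\dots,X_t)$ with values in $[0,1]$. Their running products are rules in $\mathcal R$, and dominated convergence proves the claim.

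The payoff $\Pi$ is affine in each variable, and it is continuous in $Q$ by uniform integrability. The minimax theorem gives
\[
\ul A=\min_{Q\in\mathcal Q}A(Q)=\sup_{s\in\mathcal R}\ \min_{Q\in\mathcal Q}\Pi(Q,s).
\]

\paragraph{Step 5. One model holds a given rule to $\ul v$.}
Fix $s\in\mathcal R$ and a positive integer $L$. Replace $s_t$ by $\lfloor Ls_t\rfloor/L$. This changes $\Pi(Q,s)$ by at most $\frac2L\sum_t\int|h_t|\,d\mu_t$, uniformly in $Q$. The rounded rule, still denoted by $s$, is the average of the $L$ stopping times
\[
\tau_j=\min\{t:s_t<j/L\},\qquad j=1,\dots,L.
\]

We construct $Q$ one date at a time. Suppose that the law of $(X_1,\dots,X_t)$ has been chosen. Let $\gamma_j$ be the distribution of $X_t$ on $\{s_t=j/L\}$, for $j=0,\dots,L$, and put
\[
\eta_j=S_{t+1}\Big(\sum_{i\ge j}\gamma_i\Big)-S_{t+1}\Big(\sum_{i>j}\gamma_i\Big).
\]
By (F3), $\eta_j$ is a nonnegative measure with $\gamma_j\preceq\eta_j$. Also $\sum_j\eta_j=S_{t+1}(\mu_t)=\mu_{t+1}$. On $\{s_t=j/L\}$, draw $X_{t+1}$ from a martingale kernel that takes $\gamma_j$ to $\eta_j$. This defines some $Q\in\mathcal Q$.

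The event $\{\tau_j>t\}$ equals $\{s_t\ge j/L\}$. On it, $X_t$ has distribution $\sum_{i\ge j}\gamma_i$, and $X_{t+1}$ has distribution $\sum_{i\ge j}\eta_i$, which is the shadow of the former. So \emph{each} $\tau_j$ generates a lower plan under $Q$, and earns at most $\ul v$. The same bound holds for their average. Letting $L\to\infty$ gives $\min_Q\Pi(Q,s)\le\ul v$ for the original rule. By Step 4, $\ul A\le\ul v$.

\medskip
Both endpoints are therefore attained. Choose between the two extremal models with a coin that is observed at the first date. The resulting price is the corresponding average of $\ul A$ and $\ol A$, so every intermediate price is attained as well. \qed

\section{Proofs of Section~\ref{sec:results}}\label{app:put}

\subsection{Proof of Proposition~\ref{prop:put}}

The argument is the same for upper and lower plans. Write $a_t$ for the corresponding sequence in \eqref{eq:up} or \eqref{eq:low}.

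\paragraph{Step 1. The value of a plan.}
Given a plan, let $m_t=1-|\alpha_t|$, so that $m\in\mathcal M$. The transitions preserve mass and first moment. Hence the value of the plan is
\[
\sum_tK_t(m_t-m_{t-1})-\bar x+\int x\,d\alpha_N .
\]
Moreover,
\[
\int x\,d\alpha_N=\inf_k\int\max\{x,k\}\,d\alpha_N=\inf_k\{C_{\alpha_N}(k)+(1-m_N)k\}.
\]

\paragraph{Step 2. Cutoffs are optimal.}
Let $\alpha\le\beta$ have mass $1-u$. For $k'\ge k$,
\[
C_\alpha(k)\le C_\alpha(k')+(1-u)(k'-k)\le C_\beta(k')+(1-u)(k'-k).
\]
Thus $C_\alpha\le T_uC_\beta$. Equality holds when $\alpha$ is the top part of $\beta$, where an atom at the cutoff may be split. To see this, take $k'$ to be the larger of $k$ and the cutoff. If $\alpha=\beta$ take $k'=k$, and if $\alpha=0$ let $k'\to\infty$.

The operator $T_u$ and the expressions in \eqref{eq:calls} are monotone. By induction, every plan with exercise probabilities $m$ satisfies $C_{\alpha_t}\le a_t$ for all $t$. The plan that always keeps the top part of $\beta_t$ exists for every $m\in\mathcal M$, and satisfies $C_{\alpha_t}=a_t$. By Step 1, the best value for given $m$ is therefore $\ol V(m)$ for upper plans and $\ul V(m)$ for lower plans. Proposition~\ref{prop:plans}, together with the model in Step 2 of its proof, gives the result. \qed

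\subsection{Proof of Proposition~\ref{prop:hedge}}

\paragraph{Step 1. A dual formula for $\ol V$.}
For a nonnegative function $f$, the envelope $f^c(k)$ is the infimum of $\E f(\kappa)$ over finitely valued random variables $\kappa$ with mean $k$. Set $\ol a_0=C_0=P_0=0$. Then \eqref{eq:up} says that, for $t\ge1$,
\[
\ol a_t(k)=\inf_{\E\kappa\ge k}\Big\{\E\big[(\ol a_{t-1}+C_t-C_{t-1})(\kappa)\big]+(1-m_t)(\E\kappa-k)\Big\}.
\]
Call a finitely valued vector $(\kappa_N,\dots,\kappa_1)$ a \emph{strike process} if
\[
\E[\kappa_t\mid\kappa_{t+1},\dots,\kappa_N]\ge\kappa_{t+1}\qquad\text{for all }t<N.
\]
Put $y_t=\E\kappa_t$ and $y_{N+1}=0$. Applying the formula for $\ol a_t$ successively for $t=N,\dots,1$ shows that $\inf_k\{\ol a_N(k)+(1-m_N)k\}$ is the infimum, over strike processes, of
\[
\sum_t\E\big[(C_t-C_{t-1})(\kappa_t)\big]+\sum_t(1-m_t)(y_t-y_{t+1}).
\]
The last sum equals $y_1-\sum_t(m_t-m_{t-1})y_t$. Since $P_t(k)=C_t(k)+k-\bar x$ for $t\ge1$, we obtain
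\begin{equation}\label{eq:dualV}
\ol V(m)=\inf_\kappa\Big\{\sum_t\E\big[(P_t-P_{t-1})(\kappa_t)\big]+\sum_t(m_t-m_{t-1})(K_t-y_t)\Big\}.
\end{equation}
This is an infimum of affine functions of $m$, so $\ol V$ is concave.

\paragraph{Step 2. The multipliers.}
The laws of strike processes form a convex set, and the expression in \eqref{eq:dualV} is affine in the law. The minimax theorem on the compact set $\mathcal M$ gives
\[
\ol A=\inf_\kappa\Big\{\sum_t\E\big[(P_t-P_{t-1})(\kappa_t)\big]+b\Big\},\qquad b=\max_t(K_t-y_t)^+ .
\]
Given $\kappa$, define $\psi_t(x)=b+\E(\kappa_t-x)^+$ for $t\le N$. Jensen's inequality gives $\psi_t\ge\psi_{t+1}$ and $\psi_t(x)\ge b+y_t-x\ge K_t-x$. So $\psi$ is a hedge made of cash and finitely many puts. Summation by parts shows that $H(\psi)$ is the expression in braces. With \eqref{eq:weak}, this proves that $\ol A=\inf_\psi H(\psi)$.

For any hedge,
\[
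H(\psi)=\int\psi_1\,d\mu_1+\sum_{t\ge2}\int\psi_t\,d(\mu_t-\mu_{t-1})\ge\int\psi_1\,d\mu_1 .
\]
Along a minimizing sequence, the functions $\psi_t$ are thus $1$-Lipschitz and bounded at the origin. A subsequence converges locally uniformly to a hedge. This hedge is optimal by dominated convergence. \qed

\subsection{Proof of Proposition~\ref{prop:three}}

Take
\[
\mu_1=\tfrac12\delta_3+\tfrac12\delta_4,\qquad
\mu_2=\tfrac14\delta_2+\tfrac12\delta_3+\tfrac14\delta_6,\qquad
\mu_3=\tfrac15\delta_1+\tfrac12\delta_3+\tfrac3{10}\delta_6 ,
\]
and the strike sequences $(5,4,4)$ and $(4.1,4.1,4)$. When two consecutive strikes are equal, exercise at the earlier date can be postponed without loss. Call $A(M)-P_3(4)$ the premium.

For the first sequence, the premium is the maximum over $E\in\mathcal F_1$ of $\E[(1-2\cdot\one_{\{X_3=6\}})\one_E]$. On the support of $\mu_3$, we have $1-2\cdot\one_{\{x=6\}}=1.4-0.4x+0.8\cdot\one_{\{x=3\}}$. The expectation therefore equals
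\[
\E[(1.4-0.4X_1)\one_E]+0.8\,\mathbb P(E\cap\{X_3=3\})\le0.1+0.4 .
\]
Equality holds exactly when $E=\{X_1=3\}=\{X_3=3\}$ almost surely. It is feasible: let the states $3$ and $6$ be absorbing, send $4$ to $\{2,6\}$, and send $2$ to $\{1,6\}$. Hence every optimal model satisfies $\{X_1=3\}=\{X_3=3\}$. By the martingale property and the marginal $\mu_2$, this event also equals $\{X_2=3\}$.

For the second sequence, the premium is the maximum over $E\in\mathcal F_2$ of $\E[(0.1-2\cdot\one_{\{X_3=6\}})\one_E]$. In a model that is optimal for the first sequence, $\mathbb P(X_3=6\mid\mathcal F_2)$ equals $\frac15$, $0$ and $1$ when $X_2$ equals $2$, $3$ and $6$, respectively. The premium is then $\frac1{20}$. But $\frac14\delta_2+\frac38\delta_3\preceq\frac18\delta_1+\frac12\delta_3\le\mu_3$. So an upper plan can exercise mass $\frac58$ at date 2 with none of it reaching $6$. This gives a premium of $\frac1{16}>\frac1{20}$. \qed

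\section{Proofs of Section~\ref{sec:ext}}\label{app:ext}

\subsection{Proof of Proposition~\ref{prop:continuous}}

By optional sampling, the payoff of $\tau$ is $\E[(K_\tau-X_T)\one_{\{\tau\le T\}}]$. We represent never exercising by $\tau=T+1$. Let $\omega_n\to0$ be the largest oscillation of $K$ over an interval of the grid $D_n$. Rounding $\tau$ up to the grid changes its payoff by at most $\omega_n$. Every continuous-time model therefore satisfies
\begin{equation}\label{eq:sandwich}
\ul A_n\le A(M)\le\ol A_n+\omega_n\qquad\text{for all }n.
\end{equation}
Let $D=\bigcup_nD_n$.

\paragraph{Step 1. The upper endpoint.}
Take an optimal model and stopping time on each grid, and set $X_t=0$ for $t\in D\setminus D_n$. Choose a subsequence along which $\ol A_n$ tends to its upper limit and the laws of $((X_t)_{t\in D},\tau)$ converge weakly.

In the limit, let $\mathcal G_s$ be generated by $\tau\wedge s$ and $(X_r)_{r\in D,\,r\le s}$, for $s\in D$ with $s<T$. Let $\mathcal G_T$ be generated by all the variables. Uniform integrability preserves the martingale identities tested against bounded continuous functions. Thus $(X_s)_{s\in D}$ is a $\mathcal G$-martingale with the given marginals.

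Put $\mathcal F_t=\bigcap_{s\in D,\,s>t}\mathcal G_s$ for $t<T$ and $\mathcal F_T=\mathcal G_T$, and complete these $\sigma$-fields. Take a c\`adl\`ag version of $\E[X_T\mid\mathcal F_t]$. For $t<T$ it is the almost sure limit of $X_s$ as $s\downarrow t$ in $D$, so it has law $\mu_t$ by right-continuity. This is a model, and $\tau$ is a stopping time in it. By uniform integrability the payoff of $\tau$ is $\limsup\ol A_n$. By \eqref{eq:sandwich}, $\ol A_n$ converges and this model attains the limit.

\paragraph{Step 2. The lower endpoint.}
Let $Q_n$ attain $\ul A_n$ in its natural filtration. Choose a subsequence along which $\ul A_n$ tends to its lower limit and $Q_n$ converges weakly. Build a model $M$ as in Step 1, now without $\tau$.

Let $\tau$ be any stopping time in $M$, and fix $j$. If $\tau<T$, let $\tau'$ be the first point of $D_j$ strictly after $\tau$. Otherwise let $\tau'=\tau$. Then $\{\tau'\le s\}\in\mathcal G_s$ for $s\in D_j$, up to null sets, and the payoffs of $\tau$ and $\tau'$ differ by at most $\omega_j$.

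As in Step 4 of Appendix~\ref{app:plans}, the payoff of $\tau'$ is a limit of payoffs of randomized rules on $D_j$, each depending continuously on finitely many current and past prices with dates in $D$. For large $n$, such a rule is available under $Q_n$ and earns at most $\ul A_n$. Its payoff under $Q_n$ converges to its payoff in $M$. Hence $A(M)\le\liminf\ul A_n+\omega_j$ for every $j$. By \eqref{eq:sandwich}, $\ul A_n$ converges and $M$ attains the limit. Mixing the two models gives all intermediate prices. \qed

\subsection{Proof of Corollary~\ref{cor:otm}}

The hedge $\psi_t=(K_t-x)^+$ costs the stated amount. Consider the upper plan that exercises all survivors with $x\le K_t$ at date $t$. The exercised measure $\mu_t-\alpha_t$ is carried by $(-\infty,K_1]$, so it is a submeasure of $\mu_{t+1}$ and is its own shadow. It also equals $\mu_t$ on $(-\infty,K_t]$. Hence, for $t\ge2$, the measure $e_t$ is the restriction of $\mu_t-\mu_{t-1}$ to $(-\infty,K_t]$. The value of the plan equals the cost of the hedge. \qed

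\subsection{Proof of Proposition~\ref{prop:ode}}

Let $V$ be the expression in the statement.

\paragraph{Step 1. A plan that earns $V$.}
Since $\vartheta$ is bounded, letting $k\to-\infty$ in \eqref{eq:ode1} gives $m'\ge0$. Put $c_t=C_t-T_{m_t}C_t\ge0$. This function vanishes for $k\ge g_t$. For $k<g_t$,
\[
c_t(k)=C_t(k)-C_t(g_t)-(1-m_t)(g_t-k),
\]
and so, by \eqref{eq:ode1},
\[
\partial_tc_t(k)=\vartheta_t(k)-\vartheta_t(g_t)+m_t'(g_t-k)\ge0 .
\]
Thus $c_t(k)$ is nondecreasing in $t$.

We claim that $\ol a_t=T_{m_t}C_t$ on any grid. This holds at the first date. Suppose that it holds at $s$, and let $t$ be the next date. Then $\ol a_s+C_t-C_s=C_t-c_s$ lies between the convex functions $T_{m_t}C_t$ and $C_t$. Since $T_{m_t}$ is monotone and idempotent, \eqref{eq:up} gives the claim at $t$. It follows that $\ol V(m)$ is a Riemann--Stieltjes sum converging to $V$. Hence $\ol A\ge V$ by Proposition~\ref{prop:continuous}.

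\paragraph{Step 2. A hedge that costs $V$.}
Define probability measures
\[
\lambda_t=w_t\delta_{f_t}+\int_t^T\delta_{g_s}w_s'\,ds+(1-w_T)\delta_{g_T},
\]
and let $\psi_t(x)=\int(k-x)^+\,d\lambda_t(k)$. By \eqref{eq:ode2}, the mean of $\lambda_t$ is $K_t$, so $\psi_t\ge(K_t-x)^+$. The map $t\mapsto\psi_t(x)$ is Lipschitz. Almost everywhere, its derivative is $K_t'$ if $x\le f_t$, and $-w_t'(g_t-x)^+$ if $x>f_t$. Both are nonpositive, so $\psi$ is a hedge on every grid.

Write $p_t=P_t(g_t)$, so that $p'=\vartheta(g)+mg'$. As the mesh vanishes, the cost of the hedge converges to
\begin{align*}
H&=\int P_0\,d\lambda_0+\int_0^T\!\!\int\vartheta_t\,d\lambda_t\,dt
=\int_0^T\big[w\vartheta(f)+pw'\big]dt+(1-w_T)p_T\\
&=p_0+\int_0^T\big[\vartheta(g)-w(g-f)m'+(1-w)mg'\big]dt .
\end{align*}
Here $P_0$ is the put function of $\mu_0$. The second equality uses Fubini's theorem and $w_0=0$. The third uses integration by parts and \eqref{eq:ode1}.

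On the other hand, $\int_{x\le g_t}x\,d\mu_t=g_tm_t-p_t$ has derivative $gm'-\vartheta(g)$. Hence
\[
V=p_0+(K_0-g_0)m_0+\int_0^T\big[\vartheta(g)+(K-g)m'\big]dt .
\]
Computing the mean of $\lambda_t$ by parts gives $K-g=z-w(g-f)$, where $z_t=\int_t^T(1-w)g'\,ds$. Finally,
\[
z_0m_0+\int_0^Tzm'\,dt=\int_0^T(1-w)mg'\,dt .
\]
Therefore $V=H$, and $\ol A\le V$ by \eqref{eq:weak} and Proposition~\ref{prop:continuous}. \qed

\paragraph{The Black--Scholes case.}
Here $\vartheta_t$ vanishes on $(-\infty,0]$, is strictly convex on $(0,k_-)$, and is strictly concave on $(k_-,k_+)$. Fix $g\in(k_-,k_+)$. The derivative in $k$ of the quotient in \eqref{eq:ode1} has the sign of
\[
\vartheta_t(g)-\vartheta_t(k)-\partial_k\vartheta_t(k)(g-k).
\]
This expression is positive for $k\le0$, strictly decreases on $(0,k_-)$, and then strictly increases to zero at $k=g$. So the maximum is attained at a unique $f\in(0,k_-)$, which is smooth in $(t,g)$ by the implicit function theorem. Since the density of $\mu_t$ is positive at $g$, equation \eqref{eq:ode1} is a smooth differential equation for $g$.

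Solve it, and the linear equation for $w$, on a window of length $\varepsilon$, with initial value $g_{t_0}$ in a fixed small neighborhood of $K_{t_0}$. Then $w=O(\varepsilon)$, and $w'>0$ for small $\varepsilon$ because $K'<0$. The terminal condition in \eqref{eq:ode2} takes the form $g_{t_0}-K_{t_0}+O(\varepsilon)=0$, with a left side that is continuous in $g_{t_0}$. It has a solution by the intermediate value theorem.

\end{document}
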